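\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\eps{\varepsilon}
\def\supp{\operatorname{supp}}
\def\dive{\operatorname{div}}
\def\curl{\operatorname{curl}}
\def\dist{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Taylor's conjecture on magnetic helicity in collisionless plasmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Taylor's conjecture fails for the two-species relativistic Vlasov--Maxwell system. As the skin depth and the Larmor radius tend to zero, magnetic helicity can change at the same initial rate as in vacuum, although it is produced where the plasma density is bounded from below. The proof rests on smooth, periodic, stationary plasmas with strictly positive density and arbitrary mean electric and magnetic fields. We also prove that the conjecture holds whenever one species keeps Maxwellian or power-law tails, with no bound on the fields beyond finite energy.
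\end{abstract}

\maketitle

\section{Introduction}

The Vlasov--Maxwell system couples kinetic transport with Maxwell's equations and describes plasmas that are too hot or too dilute for collisions to matter. We consider two species with charges $\pm1$ and arbitrary masses $m_\pm>0$ on $\T^3=\R^3/\Z^3$. The equations read
\begin{align}
&\partial_tf_\pm+v_\pm\cdot\nabla_xf_\pm\pm\eps^{-1}(E+v_\pm\times B)\cdot\nabla_pf_\pm=0,\label{Vlasov}\\
&\partial_tB+\curl E=0,\qquad \dive B=0,\label{Faraday}\\
&\eps(\curl B-\partial_tE)=J,\qquad \eps\dive E=n_+-n_-.\label{Ampere}
\end{align}
Here $f_\pm(t,x,p)\ge0$ are the distribution functions, and
\[
\gamma_\pm=\sqrt{m_\pm^2+|p|^2},\quad v_\pm=\frac p{\gamma_\pm},\quad n_\pm=\int_{\R^3} f_\pm\,dp,\quad J=\int_{\R^3}(v_+f_+-v_-f_-)\,dp .
\]
The parameter $\eps$ is the ratio of the kinetic lengths (skin depth and Larmor radius) to the size of the system. The limit $\eps\to0$ is the one in which a plasma is expected to act as a perfect conductor. Smooth solutions conserve the \emph{energy}
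\[
\frac12\int_{\T^3}(|E|^2+|B|^2)\,dx+\sum_\pm\int_{\T^3}\int_{\R^3}\gamma_\pm f_\pm\,dp\,dx .
\]
When $B$ has zero mean, its \emph{magnetic helicity} is
\[
\mathcal H(B;t)=\int_{\T^3}A(t,x)\cdot B(t,x)\,dx,\qquad \curl A=B,
\]
and it does not depend on the choice of $A$.

\vspace{0.3cm}
Taylor \cite{Tay} conjectured that a highly conducting plasma approximately conserves magnetic helicity, however turbulent it may be. Within resistive magnetohydrodynamics (MHD), Berger \cite{Ber} bounded the dissipation of helicity, and Faraco and Lindberg \cite{FL} proved conservation for all weak ideal limits of Leray--Hopf solutions. Rough weak solutions of ideal MHD that are not such limits can change their helicity \cite{BBV,FLS}. For fluid models with the Hall effect, see \cite{DS,KLN}.

All of these models postulate an Ohm's law. Many plasmas to which Taylor's theory is applied are collisionless, and \eqref{Vlasov}--\eqref{Ampere} contains no such law. To our knowledge, the conjecture has only been examined numerically in this setting. Kinetic simulations of magnetic relaxation conserve helicity to within one per cent in \cite{NZYEB}, and less accurately in some of the three-dimensional runs of \cite{Nal}. Depletion of helicity at kinetic scales is reported in \cite{Li}.

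To pose the problem we adapt the notion of a weak ideal limit from \cite{FL}. Weak solutions are defined in \textsection\ref{Weak}.

\begin{defin}
Let $(f_{j,\pm},E_j,B_j)$ be weak solutions of \eqref{Vlasov}--\eqref{Ampere} with $\eps=\eps_j\to0$, with uniformly bounded initial energies and with $\int B_j\,dx=0$. A weak-$*$ limit $(E,B)$ of a subsequence of $(E_j,B_j)$ in $L^\infty(0,T;L^2(\T^3))$ is called a \emph{weak ideal limit}.
\end{defin}

Along the subsequence, $\mathcal H(B_j;\cdot)\to\mathcal H(B;\cdot)$ uniformly (Lemma \ref{Helicity lemma}). Vacuum fields do not conserve helicity, so some plasma must be present. The question is therefore:
\begin{equation}\label{Question}
\text{Does a plasma of positive density conserve helicity as $\eps\to0$?}
\end{equation}

Our first theorem gives a negative answer. We call a field \emph{piecewise constant} if it is constant on each member of a finite partition of the unit cube into convex polyhedra. The union of the boundaries of the polyhedra is denoted by $\Sigma\subset\T^3$.

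\begin{thm}\label{Failure theorem}
Let $E_0$ and $B_0$ be piecewise constant, with $\dive B_0=0$ and $\int B_0\,dx=0$, and let $\eps_j\to0$. There are a constant $C$ and weak solutions $(f_{j,\pm},E_j,B_j)$ with the following properties.
\begin{enumerate}
\item[(i)] The initial data are smooth, the initial fields converge weakly to $(E_0,B_0)$, and at $t=0$,
\[
|E_j|+|B_j|\le C,\qquad f_{j,\pm}\le C\,1_{\{|p|\le C\}},\qquad n_{j,+}+n_{j,-}\ge1/C .
\]
\item[(ii)] On $\{\dist(x,\Sigma)>t+3\eps_j\}$ the $j$th solution is smooth and satisfies the same bounds.
\item[(iii)] Every weak ideal limit equals $(E_0,B_0)$ on $\{\dist(x,\Sigma)>t\}$ and satisfies
\begin{equation}\label{Rate}
\Big|\mathcal H(B;t)-\mathcal H(B;0)+2t\int_{\T^3}E_0\cdot B_0\,dx\Big|\le Ct^2 .
\end{equation}
\end{enumerate}
Any classical solutions with these initial data also satisfy {\rm(ii)} and {\rm(iii)}.
\end{thm}

No relation between $E_0$ and $B_0$ is assumed. The choice $B_0=\operatorname{sgn}(x_2-\frac12)e_1$, $E_0=-B_0$ gives the following.

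\begin{cor}
Taylor's conjecture fails for \eqref{Vlasov}--\eqref{Ampere}. There are solutions satisfying {\rm(i)} and {\rm(ii)} whose weak ideal limits have $\mathcal H(B;t)=2t+O(t^2)$. These limits do not satisfy $E+u\times B=0$ for any velocity field $u$.
\end{cor}

The reason is that a collisionless plasma can be a perfect insulator, even along the mean magnetic field.

\begin{thm}\label{Insulator theorem}
Let $\bar E,\bar B\in\R^3$. The system \eqref{Vlasov}--\eqref{Ampere} with $\eps=1$ has a smooth stationary solution on $\R^3$ that is periodic with respect to a lattice, has bounded momentum support, and satisfies
\[
n_++n_->0,\qquad E=\bar E-\nabla\varphi,\qquad B=\bar B+\curl A
\]
everywhere, with $\varphi$ and $A$ smooth and periodic.
\end{thm}

\vspace{0.3cm}
Positive density is thus the wrong hypothesis in \eqref{Question}. Conservation is restored by a condition on the fast particles.

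\begin{defin}
Let $\mathcal O\subset(0,T)\times\T^3$ be open. The distribution functions $f_j$ of one species have \emph{regular tails} in $\mathcal O$ if $f_j-\tilde f_j\to0$ locally in measure in $\mathcal O\times\R^3$, where
\begin{equation}\label{Tails}
G\big(a_j(t,x)\gamma(p)\big)\le\tilde f_j(t,x,p)\le G\big(\gamma(p)/a_j(t,x)\big)
\end{equation}
for a strictly decreasing $G\colon(0,\infty)\to(0,\infty)$ and measurable functions $a_j\ge1$ with $\lim_{a\to\infty}\sup_j|\{a_j>a\}|=0$.
\end{defin}

With $G(s)=e^{-s}/s$, this covers local relativistic Maxwellians whose density, temperature, their reciprocals and bulk Lorentz factor are bounded in measure. These parameters may oscillate arbitrarily. Power-law tails correspond to $G(s)=s^{-\kappa}$.

\begin{thm}\label{Conservation theorem}
Let $(E,B)$ be a weak ideal limit. Suppose that the distribution functions of one species are renormalized (for instance, $C^1$) and have regular tails in $\mathcal O$. Then $E\cdot B=0$ a.e. in $\mathcal O$. If $\mathcal O=(0,T)\times\T^3$, then $\mathcal H(B;t)$ is constant and
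\[
\sup_{0\le t\le T}|\mathcal H(B_j;t)-\mathcal H(B_j;0)|\to0 .
\]
\end{thm}

Theorem \ref{Conservation theorem} assumes no strong convergence of the fields. They may concentrate, and they may oscillate with amplitude of order one at every scale, including the kinetic one.

We note the scope of the two results. The data of Theorem \ref{Failure theorem} oscillate at scale $\eps_j$, as is allowed in a weak ideal limit, and we make no claim about their stability. The tail condition in Theorem \ref{Conservation theorem} is an assumption on the solutions. Whether it is propagated from the initial time, and whether strongly convergent data can violate conservation, remain open.

Theorems \ref{Insulator theorem}, \ref{Failure theorem} and \ref{Conservation theorem} are proved in \textsection\ref{Stationary}, \textsection\ref{Failure} and \textsection\ref{Conservation}, respectively. The weak solutions that we need are constructed in the Appendix.

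\section{Background}

In this section we fix the notion of solution and collect three lemmas.

\subsection{Weak solutions}\label{Weak}
We write $F=(E,B)$. A \emph{weak solution} consists of bounded $f_\pm\ge0$ and $F\in L^\infty(0,T;L^2)$ that solve the Cauchy problem for \eqref{Vlasov}--\eqref{Ampere} in the sense of distributions, and whose energy at a.e. time is at most the initial energy. A \emph{classical solution} is $C^1$ and has bounded momentum support on $[0,T]$. A distribution function $f$ is \emph{renormalized} in $\mathcal O$ if $\beta(f)$ solves \eqref{Vlasov} in $\mathcal O\times\R^3$ for every bounded $\beta\in C^1(\R)$ with bounded derivative.

\begin{prop}\label{Existence}
Fix $\eps>0$ and smooth initial data that have bounded momentum support and satisfy the two divergence constraints. There is a weak solution with the following property. If the data agree in a ball $\{|x-x_0|<r\}$ with a smooth stationary solution on $\R^3$ of bounded momentum support, then the two solutions agree a.e. in $\{|x-x_0|<r-t\}$. Every classical solution has the same property.
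\end{prop}

\subsection{Magnetic helicity and Faraday's law}
As in \cite{FL}, helicity passes to the limit because the vector potentials are compact.

\begin{lem}\label{Helicity lemma}
Let $F\in L^\infty(0,T;L^2)$ solve \eqref{Faraday} with $\int B\,dx=0$. Then $B$ has a weakly continuous representative, and
\begin{equation}\label{Balance}
\mathcal H(B;t)=\mathcal H(B;0)-2\int_0^t\int_{\T^3}E\cdot B\,dx\,d\tau .
\end{equation}
If such fields $F_j$ converge weakly-$*$ to $F$, then $\mathcal H(B_j;\cdot)\to\mathcal H(B;\cdot)$ uniformly.
\end{lem}

\begin{proof}
Let $P_N$ be the projection onto spatial frequencies at most $N$. By \eqref{Faraday}, $P_NB$ is Lipschitz in time, with a constant controlled by $N$ and the norm of $E$. Moreover,
\[
\frac d{dt}\mathcal H(P_NB;t)=-2\int P_NE\cdot P_NB\,dx,\qquad |\mathcal H(B;t)-\mathcal H(P_NB;t)|\le\frac{\|B(t)\|_2^2}{N}.
\]
Letting $N\to\infty$ gives \eqref{Balance}. The last claim follows because $P_NB_j\to P_NB$ uniformly by the Arzel\`a--Ascoli theorem.
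\end{proof}

The next lemma shows that concentrations in $E_j\cdot B_j$ are harmless. It is a variant of the biting continuity of minors (see \cite{BZ}).

\begin{lem}\label{Biting lemma}
Let $O\subset\R^4$ be a ball, and let $F_j\rightharpoonup F$ in $L^2(O)$ solve \eqref{Faraday}. If $E_j\cdot B_j\to0$ in measure, then $E\cdot B=0$ a.e. in $O$.
\end{lem}

\begin{proof}
Equations \eqref{Faraday} say that $F_j$ is a closed two-form. By the $L^2$ Poincar\'e lemma \cite{IL}, we have $E_j=-\nabla\varphi_j-\partial_tA_j$ and $B_j=\curl A_j$, with $w_j=(\varphi_j,A_j)$ bounded in $W^{1,2}(O)$.

The decomposition lemma \cite[Lemma 1.2]{FMP} gives, along a subsequence, maps $\tilde w_j\in W^{1,2}(O)$ such that $|\nabla\tilde w_j|^2$ is equi-integrable and $|\{\tilde w_j\ne w_j\text{ or }\nabla\tilde w_j\neq\nabla w_j\}|\to0$. We may assume that both sequences converge weakly in $W^{1,2}$ and strongly in $L^2$, necessarily to the same potential of $F$.

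The fields $\tilde F_j$ of $\tilde w_j$ satisfy $\tilde E_j\cdot\tilde B_j\to0$ in $L^1$ by Vitali's theorem. On the other hand,
\[
-2\tilde E_j\cdot\tilde B_j=\partial_t(\tilde A_j\cdot\tilde B_j)+\dive(\tilde\varphi_j\tilde B_j+\tilde E_j\times\tilde A_j),
\]
and the right-hand side converges to $-2E\cdot B$ in distributions.
\end{proof}

\subsection{Velocity averages}
We need the averaging lemma of \cite{GLPS,DL} with a constant that is uniform as the mass tends to zero. We include the usual proof to exhibit this uniformity.

\begin{lem}\label{Averaging lemma}
Let $R\ge1$, $0<\mu\le R$ and $v(q)=q/\sqrt{\mu^2+|q|^2}$. Let $\chi$ be smooth and supported in $\{|q|<R,\ \mu^2+|q|^2\ge R^{-2}\}$. Suppose that $\ell>0$ and that $g,h,r\in L^2(\R^4\times\{|q|<R\})$ satisfy
\[
\ell(\partial_t+v\cdot\nabla_x)g=\dive_qh+r .
\]
Then $M=\int g\chi\,dq$ satisfies, for all $y\in\R^4$,
\[
\|M(\cdot+y)-M\|_2\le C_R\|\chi\|_{C^1}(|y|/\ell)^{1/5}(\|g\|_2+\|h\|_2+\|r\|_2).
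\]
\end{lem}

\begin{proof}
By scaling we take $\ell=1$. Fix a frequency $(\tau,\xi)$ of length $\lambda\ge1$, and put $s(q)=\tau+\xi\cdot v(q)$ and $\delta=\lambda^{-2/5}/8$.

The set $\{|q|<R,\ |s|\le2\delta\lambda\}$ is empty if $|\xi|\le\lambda/4$. Otherwise it occupies a fraction at most $C\delta/|v|$ of each sphere centred at the origin, and so has measure at most $C_R\delta$.

Choose a cut-off $\vartheta$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$, and split $\chi$ by means of $\vartheta(s/\delta\lambda)$. In the part where $|s|\ge\delta\lambda$, substitute $is\hat g=\dive_q\hat h+\hat r$ and integrate by parts, using $|\nabla_qs|\le R\lambda$. This gives
\[
|\hat M(\tau,\xi)|\le C_R\|\chi\|_{C^1}\big(\delta^{1/2}+\delta^{-2}\lambda^{-1}\big)\|(\hat g,\hat h,\hat r)(\tau,\xi,\cdot)\|_{L^2_q}.
\]
The middle factor is at most $C\lambda^{-1/5}$. Hence $M$ is bounded in $H^{1/5}(\R^4)$, which implies the claim.
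\end{proof}

\section{Stationary plasmas with prescribed mean fields}\label{Stationary}

We prove Theorem \ref{Insulator theorem} in this section. A particle that travels far along the mean electric field gains unbounded energy, so we trap every particle. We first build a checkerboard of magnetic islands separated by thin empty channels. We then create electrostatic barriers across the channels, which lets us fill the channels too. The mean fields are switched on last.

Distribution functions that depend on the constants of motion are classical (see \cite{Har}, and \cite{MSK} for the role of the pressure). The freedom to populate different wells independently goes back to \cite{BGK}. Checkerboard equilibria without an electric field appear in \cite{Suz}.

\subsection{Confined populations}
Throughout the section $\eps=1$, $x\in\R^2$, and
\[
E=(-\partial_1\varphi,-\partial_2\varphi,0),\qquad B=(\partial_2\psi,-\partial_1\psi,B_3),
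\]
where $B_3$ is an arbitrary constant. We write $W=(\varphi,\psi)$. A particle of charge $\sigma=\pm1$ conserves $H=\gamma_\sigma+\sigma\varphi$ and $P=p_3+\sigma\psi$.

\begin{defin}
A \emph{population} is a triple $(\sigma,U,\Theta)$, where $\sigma=\pm1$, $U\subset\R^2$ is open and bounded, and $0\le\Theta\in C_c^\infty(\R^2)$. It is \emph{confined} by $W$ if
\[
\big(\gamma_\sigma(p)+\sigma\varphi(x),\,p_3+\sigma\psi(x)\big)\notin\supp\Theta\qquad\text{for all }x\in\partial U,\ p\in\R^3 .
\]
\end{defin}

Confinement is an open condition on $W\in C(\overline U)$. If it holds and $W$ is smooth, then $1_U\Theta(H,P)$ is a smooth, compactly supported, stationary solution of \eqref{Vlasov}. This solution is even in $(p_1,p_2)$, so its current points along $e_3$. We define its density, charge, current and pressure as smooth functions of $(\varphi,\psi)\in\R^2$:
\[
(n,\rho,J,\Pi)(\varphi,\psi)=\int_{\R^3}(1,\ \sigma,\ \sigma v_3,\ p_1v_1)\,\Theta(\gamma_\sigma+\sigma\varphi,p_3+\sigma\psi)\,dp .
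\]

\begin{lem}\label{Pressure lemma}
We have $\partial_\varphi\Pi=-\rho$ and $\partial_\psi\Pi=J$. Also $\partial_\varphi\rho\le0$, with strict inequality where $n>0$.
\end{lem}

\begin{proof}
After integrating out the angle of $(p_1,p_2)$ we have $dp=2\pi\gamma\,d\gamma\,dp_3$. Thus
\[
\Pi=\pi\iint\Theta(H,P)\big[(H-\sigma\varphi)^2-m_\sigma^2-(P-\sigma\psi)^2\big]\,dH\,dP,
\]
the integral being over $H-\sigma\varphi>(m_\sigma^2+(P-\sigma\psi)^2)^{1/2}$. The bracket vanishes on the boundary of this region, and differentiation gives the two identities. With $\gamma_0=(m_\sigma^2+p_3^2)^{1/2}$, integration by parts in $\gamma$ gives
\[
\partial_\varphi\rho=\int\partial_H\Theta\,dp=-2\pi\int\Big(\gamma_0\Theta|_{\gamma=\gamma_0}+\int_{\gamma_0}^\infty\Theta\,d\gamma\Big)dp_3 .\qedhere
\]
\end{proof}

\subsection{The periodic problem}
Let $Q=\R^2/2\pi\Z^2$ and $\psi_*=\cos x_1+\cos x_2$. Let $X\subset H^2(Q)$ consist of the functions orthogonal to $\cos x_i$ and $\sin x_i$ for $i=1,2$. The unknown is
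\[
Y=(\tilde\varphi,u,\alpha,\nu)\in H^2(Q)\times X\times(0,\infty)^2\times\R^2 .
\]
The numbers $\alpha_i$ adjust the periods, and the $\nu_i$ are auxiliary multipliers. Given \emph{slopes} $\xi,\xi'\in\R^2$, we put $y_i=x_i/\sqrt{\alpha_i}$ and
\[
\varphi=\tilde\varphi+\xi\cdot y,\qquad \psi=\psi_*+u+\xi'\cdot y,\qquad \Delta_\alpha=\alpha_1\partial_1^2+\alpha_2\partial_2^2=\Delta_y .
\]
Given finitely many populations $(\sigma_k,U_k,\Theta_k)$ with \emph{amplitudes} $\lambda_k$, we set
\[
\rho[W](x)=\sum_k\lambda_k\sum_{z\in2\pi\Z^2}\big(1_{U_k}\rho_k(W)\big)(x+z),
\]
and we define $J[W]$ in the same way. The system to be solved is
\begin{equation}\label{Periodic problem}
\begin{split}
&-\Delta_\alpha\varphi-\rho[W]=0,\\
&-\Delta_\alpha\psi-J[W]-\nu_1\sin x_1-\nu_2\sin x_2=0 .
\end{split}
\end{equation}
Since $H^2(Q)\subset C(Q)$, the left-hand side is a $C^1$ function of $Y$, the amplitudes and the slopes, with values in $L^2(Q)^2$.

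We call a solution \emph{regular} if the derivative with respect to $Y$ is invertible and all the populations are confined. By the implicit function theorem, a regular solution continues to a $C^1$ family of regular solutions for nearby amplitudes and slopes. It also remains regular when confined populations of amplitude zero are added.

\begin{lem}\label{Multiplier lemma}
A regular solution has $\nu=0$. If the amplitudes are non-negative, it defines a smooth, periodic, stationary solution of \eqref{Vlasov}--\eqref{Ampere} in the variables $y$.
\end{lem}

\begin{proof}
Multiply the two equations by the periodic functions $-\partial_i\varphi$ and $\partial_i\psi$, add, and integrate over $Q$. The terms with $\Delta_\alpha$ vanish. By Lemma \ref{Pressure lemma} and confinement,
\[
\int_Q\big(J[W]\partial_i\psi-\rho[W]\partial_i\varphi\big)=\sum_k\lambda_k\int_{U_k}\partial_i\big(\Pi_k(W)\big)=0 .
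\]
Since $\int_Q\sin x_l\,\partial_i\psi=-2\pi^2\delta_{il}$, we obtain $\nu=0$.

Thus \eqref{Periodic problem} is \eqref{Ampere} in the variables $y$. Confinement and elliptic regularity make $W$ smooth. The fields are periodic, so every lattice translate of $\lambda_k1_{U_k}\Theta_k(H,P)$ solves \eqref{Vlasov}. We let $f_\sigma$ be the locally finite sum of the translates with $\sigma_k=\sigma$.
\end{proof}

\subsection{A checkerboard of magnetic islands}
The zero set $\mathcal N$ of $\psi_*$ consists of the lines $x_1\pm x_2\in\pi+2\pi\Z$. It divides the plane into open square \emph{cells}. These are the $2\pi\Z^2$-translates of $D_0=\{|x_1|+|x_2|<\pi\}$ and $D_1=D_0+(\pi,\pi)$.

\begin{lem}\label{Checkerboard lemma}
There are four populations of amplitude one for which \eqref{Periodic problem} has a regular solution $W^0=(0,\psi^0)$ with zero slopes and $\alpha_1=\alpha_2$. The function $\psi^0$ is even in $x_1$ and in $x_2$, and $\{\psi^0=0\}=\mathcal N$.
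\end{lem}

\begin{proof}
\emph{The populations.} Let $\eta>0$ be small. Choose $0\le a_\sigma\in C_c^\infty(\R)$ such that $\gamma_\sigma(p)\in\supp a_\sigma$ implies $|p|\le\eta$, and such that $\int a_\sigma(\gamma_\sigma)\,dp=1$. The functions
\[
k_\sigma(p_3)=\int a_\sigma(\gamma_\sigma)\,dp_1dp_2,\qquad l_\sigma(p_3)=\int p_1v_1a_\sigma(\gamma_\sigma)\,dp_1dp_2
\]
are even, non-negative and supported in $[-\eta,\eta]$. Choose $c>0$ so that $\kappa=c(l_+*k_-+l_-*k_+)$ has integral one.

Let $0\le\theta\in C_c^\infty(\R)$ be even, with $\theta=0$ on $[-3\eta,3\eta]$, $\theta(s)=s^2/2$ for $4\eta\le|s|\le4$, and $|\theta''|\le C$ independently of $\eta$. We take the populations $(\sigma,D_i,\Theta_\sigma)$ with $\sigma=\pm1$, $i=0,1$ and
\[
\Theta_\sigma(H,P)=c\,a_\sigma(H)\,(k_{-\sigma}*\theta)(P).
\]
They are confined whenever $W=0$ on $\mathcal N$, because $k_{-\sigma}*\theta$ vanishes on $[-2\eta,2\eta]$.

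At $\varphi=0$ both species have density $c\,(k_+*k_-*\theta)(\psi)$. Hence the total charge vanishes for every $\psi$. The total pressure is $(\kappa*\theta)(\psi)$, so the total current is $I(\psi)$ with $I=(\kappa*\theta)'$. The function $I$ is odd, $|I'|\le C$, and
\[
I(s)=0\quad\text{for }|s|\le\eta,\qquad I(s)=s\quad\text{for }6\eta\le|s|\le3 .
\]

\emph{The flux function.} With $\varphi=0$ and $w=(u,\alpha_1-1,\alpha_2-1,\nu)$, the system \eqref{Periodic problem} reduces to $\mathcal Lw+\mathcal R(w)=0$, where
\begin{align*}
\mathcal Lw&=(-\Delta-1)u+\sum_i(\alpha_i-1)\cos x_i-\sum_i\nu_i\sin x_i,\\
\mathcal R(w)&=\psi-I(\psi)-\sum_i(\alpha_i-1)\partial_i^2u .
\end{align*}
Fourier series show that $\mathcal L\colon X\times\R^4\to L^2(Q)$ is an isomorphism.

Consider the ball $\|w\|\le c_0\eta$, where $c_0$ is fixed so that $|u|\le\eta/2$ on it. There, $\psi-I(\psi)$ and $1-I'(\psi)$ vanish outside $\{|\psi_*|\le7\eta\}$, and the measure of this set tends to zero with $\eta$. Consequently $\|\mathcal R(0)\|_2=o(\eta)$, and $\|D\mathcal R\|=o(1)$ uniformly on the ball. We fix $\eta$ so small that $-\mathcal L^{-1}\mathcal R$ is a contraction of the ball into itself. At its unique fixed point, $\mathcal L+D\mathcal R$ is invertible.

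\emph{The zero set.} The equation and the ball are invariant under $x_i\mapsto-x_i$, under the exchange of $x_1$ and $x_2$, and under $\psi\mapsto-\psi(\cdot+(\pi,\pi))$, with the induced actions on $\alpha$ and $\nu$. By uniqueness, so is the solution $\psi^0$. Thus $\alpha_1=\alpha_2$, and $\psi^0$ is odd under reflection in each line of $\mathcal N$. In particular $\psi^0=0$ on $\mathcal N$, and the populations are confined.

In $D_0$ we have $\psi^0\ge-\eta/2$, and $\psi^0$ is harmonic wherever $\psi^0<\eta$. Since $\psi^0(0)>1$, the strong maximum principle gives $\psi^0>0$ in $D_0$. By symmetry, $\psi^0<0$ in $D_1$.

\emph{Invertibility.} The charge vanishes identically at $\varphi=0$. Hence the linearization of the first equation of \eqref{Periodic problem} involves only $\tilde\varphi$, and it equals
\begin{equation}\label{Screening}
-\alpha_1\Delta+V,\qquad V=-\partial_\varphi(\rho_++\rho_-)(0,\psi^0).
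\end{equation}
By Lemma \ref{Pressure lemma}, $V\ge0$ and $V\not\equiv0$, so this operator is invertible. The full linearization is block triangular with invertible diagonal blocks.
\end{proof}

\subsection{Filling the channels}
The plasma of Lemma \ref{Checkerboard lemma} vanishes near $\mathcal N$. To trap particles there, we make the electric potential vary along $\mathcal N$.

\begin{lem}\label{Barrier lemma}
After adding two populations of small amplitude $\lambda>0$, there are regular solutions $W^\lambda$ with zero slopes such that
\[
\varphi^\lambda=\lambda\varphi^1+o(\lambda),\qquad\psi^\lambda=\psi^0+o(1)
\]
uniformly as $\lambda\to0$. The function $\varphi^1$ is continuous and is not constant on $\mathcal N$. It takes the same set of values on every closed edge of every cell.
\end{lem}

\begin{proof}
Let $S\colon L^2(Q)\to H^2(Q)$ be the inverse of \eqref{Screening}. By confinement, $V$ vanishes near $\mathcal N$. Hence $S1$ is smooth and satisfies $-\alpha_1\Delta S1=1$ there. If $S1$ were constant on $\mathcal N$, its Laplacian would vanish at a point where two orthogonal lines of $\mathcal N$ cross. So $S1$ is not constant on $\mathcal N$.

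Let $\tilde\eta>0$, and choose $\tilde a_+$ and $\tilde k_+$ as before with $\tilde\eta$ in place of $\eta$. Let $\tilde\theta\in C_c^\infty(\R;[0,1])$ vanish on $[-3\tilde\eta,3\tilde\eta]$ and equal $1$ for $4\tilde\eta\le|s|\le4$. The populations $(+1,D_i,\tilde a_+(H)\tilde\theta(P))$, $i=0,1$, are confined by $W^0$.

Their charge $h=(\tilde k_+*\tilde\theta)(\psi^0)$ tends to $1$ in $L^2(Q)$ as $\tilde\eta\to0$. We fix $\tilde\eta$ so that $\varphi^1=Sh$ is not constant on $\mathcal N$, and we give both populations the amplitude $\lambda$. The expansion follows by differentiating the first equation of \eqref{Periodic problem} at $\lambda=0$. The last claim holds because $\varphi^1$ is periodic and even in each variable.
\end{proof}

\begin{lem}\label{Covering lemma}
If $\lambda>0$ is small, then for every $x_0\in[-\pi,\pi]^2$ there is a population that is confined by $W^\lambda$ and has $x_0\in U$ and $n(W^\lambda(x_0))>0$.
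\end{lem}

\begin{proof}
Write the maximum and minimum of $\varphi^1$ on $\mathcal N$ as $c\pm d$, where $d>0$. For $\sigma=\pm1$, every closed edge contains a point at which $\sigma(\varphi^1-c)=d$.

Surround $[-\pi,\pi]^2$ by a large ring of cells in which consecutive cells share an edge. Join consecutive centres by two segments through such a point of the shared edge. Let $U_\sigma$ be the component of the complement of this closed polygon that contains $[-\pi,\pi]^2$. It is bounded, and $\sigma(\varphi^1-c)=d$ on $\partial U_\sigma\cap\mathcal N$. Since $\psi^0\ne0$ off $\mathcal N$, there is $\delta>0$ such that, for both signs,
\[
\sigma(\varphi^1(x)-c)>d/2\quad\text{or}\quad|\psi^0(x)|\ge2\delta\qquad\text{for all }x\in\partial U_\sigma .
\]

If $|\psi^0(x_0)|\le\delta$, choose $\sigma$ with $\sigma(\varphi^1(x_0)-c)\le0$ and let $U=U_\sigma$. Otherwise let $\sigma=1$ and let $U$ be the cell containing $x_0$. In both cases every $x\in\partial U$ satisfies
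\[
\sigma(\varphi^1(x)-\varphi^1(x_0))>d/2\quad\text{or}\quad|\psi^0(x)-\psi^0(x_0)|\ge\delta .
\]
By Lemma \ref{Barrier lemma}, for small $\lambda$ independent of $x_0$,
\[
\sqrt{m_\sigma^2+(\psi^\lambda(x)-\psi^\lambda(x_0))^2}+\sigma\varphi^\lambda(x)>m_\sigma+\sigma\varphi^\lambda(x_0)\qquad\text{for all }x\in\partial U .
\]
A particle at rest at $x_0$ has $(H,P)=(m_\sigma+\sigma\varphi^\lambda(x_0),\sigma\psi^\lambda(x_0))$. The inequality says that this point lies outside the closed set of values of $(H,P)$ on $\partial U\times\R^3$. We take $\Theta$ positive at this point and supported near it.
\end{proof}

\subsection{Proof of Theorem \ref{Insulator theorem}}
Fix $\lambda$ as in Lemma \ref{Covering lemma}. By compactness, finitely many of the populations of that lemma satisfy $\sum_k1_{U_k}n_k(W^\lambda)>0$ on $[-\pi,\pi]^2$. This property persists for nearby $W$.

Add these populations with amplitude zero. Then continue the regular solution to small positive amplitudes and arbitrary small slopes. Lemma \ref{Multiplier lemma} gives a stationary solution with $n_++n_->0$ and with mean fields
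\[
(-\xi_1,-\xi_2,0)\qquad\text{and}\qquad(\xi_2',-\xi_1',B_3).
\]
The oscillating parts of the fields have the periodic potentials $\tilde\varphi$ and $(\psi_*+u)e_3$.

This proves the theorem for all small $\bar E$ and $\bar B$ with $\bar E_3=0$. A rotation removes the condition $\bar E_3=0$. The smallness is removed by the scaling
\[
(f_\pm,E,B)\mapsto\big(s^2f_\pm(sx,p),\,sE(sx),\,sB(sx)\big),\qquad s>0,
\]
which maps stationary solutions to stationary solutions. \qed

\section{The proof of Theorem \ref{Failure theorem}}\label{Failure}

We fill each polyhedron with a rescaled stationary solution. The disturbances created at the interfaces travel no faster than light, and their contribution to helicity is bounded by their energy.

\subsection{The initial data}
Write $\eps=\eps_j$, and let $\Omega_i$ be the open polyhedra. Apply Theorem \ref{Insulator theorem} to the value of $(E_0,B_0)$ on $\Omega_i$. This gives $f^i_\pm$, $\varphi^i$ and $A^i$. After the substitution $x\mapsto x/\eps$ we obtain a stationary solution of \eqref{Vlasov}--\eqref{Ampere}.

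Choose $\chi_i\in C_c^\infty(\Omega_i;[0,1])$ equal to $1$ at the points of $\Omega_i$ with $\dist(x,\Sigma)\ge2\eps$, and with $|\nabla^k\chi_i|\le C\eps^{-k}$ for $k=1,2$. Let $\zeta_\eps$ be a standard mollifier of radius $\eps$. We set
\begin{align*}
E_j(0)&=E_0*\zeta_\eps-\eps\nabla\sum_i\chi_i(x)\varphi^i(x/\eps),\\
B_j(0)&=B_0*\zeta_\eps+\eps\curl\sum_i\chi_i(x)A^i(x/\eps).
\end{align*}
These fields are uniformly bounded and converge weakly to $E_0$ and $B_0$. The field $B_j(0)$ is divergence-free and has zero mean. The error in Gauss's law,
\[
e_\eps=\eps\dive E_j(0)-\sum_i\chi_i(x)(n_+^i-n_-^i)(x/\eps),
\]
is smooth, uniformly bounded and supported in $\{\dist(x,\Sigma)\le2\eps\}$.

Take a smooth $\omega_\eps$ with values in $[0,1]$ that equals $1$ on this set and vanishes where $\dist(x,\Sigma)\ge3\eps$. Fix $0\le b\in C_c^\infty(\R^3)$ of integral one and a constant $C_1\ge1+\sup_j\|e_{\eps_j}\|_\infty$. We define
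\[
f_{j,\pm}(0)=\sum_i\chi_i(x)f^i_\pm(x/\eps,p)+\big(C_1\omega_\eps\pm\tfrac12e_\eps\big)b(p).
\]
Then $f_{j,\pm}(0)\ge0$, Gauss's law holds, and (i) is satisfied. On $\Omega_i\cap\{\dist(x,\Sigma)>3\eps\}$ the data agree with the $i$th stationary solution.

\subsection{The rate of change of helicity}
Take the solutions of Proposition \ref{Existence}, or classical solutions with the same data. By that proposition they agree with the stationary solutions on $\{\dist(x,\Sigma)>t+3\eps_j\}$. This proves (ii). It also shows that every weak ideal limit equals $(E_0,B_0)$ on $\{\dist(x,\Sigma)>t\}$.

At time $t$, the energy in $\{\dist(x,\Sigma)>t+3\eps_j\}$ is the same as it was initially. The total energy does not increase. Hence the energy in the complementary set is at most its initial value, which by (i) is at most $C(t+\eps_j)$. Weak lower semicontinuity gives
\[
\int_0^t\int_{\{\dist(x,\Sigma)\le\tau\}}(|E|^2+|B|^2)\,dx\,d\tau\le Ct^2 .
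\]
The same bound holds for $(E_0,B_0)$, and \eqref{Rate} follows from \eqref{Balance}. \qed

\section{The proof of Theorem \ref{Conservation theorem}}\label{Conservation}

\subsection{An overview of the proof}
Particles of momentum $K$ respond to the fields on the scale $\ell=K\eps_j$. By velocity averaging they do not feel much finer oscillations. Since the field energy is bounded, we can choose $K$ so that there is almost no energy at scales near $\ell$. These particles then see an essentially constant field. If that field had $E\cdot B\ne0$, it would accelerate them without bound, which \eqref{Tails} forbids.

Let $\sigma$ and $m$ be the charge and mass of the species with regular tails, and write $z=(t,x)$. Fix small balls $O\Subset O'\Subset\mathcal O$, regarded as subsets of $\R^4$, and replace $F_j$ by zero outside $O'$. In this section $u_s$ denotes the convolution of $u$ with a standard non-negative mollifier of radius $s$ on $\R^4$.

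\begin{prop}\label{Scale proposition}
There is $C_0$ such that for every $\eta\in(0,1)$ there are $s_j\to0$ with
\[
\limsup_{j\to\infty}\big|\{z\in O\colon|(E_j)_{s_j}\cdot(B_j)_{s_j}|\ge\eta\}\big|\le C_0\eta .
\]
\end{prop}

Theorem \ref{Conservation theorem} follows from this proposition. A diagonal argument gives $s_j\to0$ such that $(E_j)_{s_j}\cdot(B_j)_{s_j}\to0$ in measure in $O$. For large $j$ the mollified fields solve \eqref{Faraday} in $O$, and they converge weakly to $F$ there. Lemma \ref{Biting lemma} yields $E\cdot B=0$ a.e. in $O$, and hence in $\mathcal O$. The claims on helicity follow from Lemma \ref{Helicity lemma}, since every subsequence has a weak ideal limit.

From now on we fix $\eta$, and we fix $a\ge1$ such that $|\{a_j>a\}|\le\eta$ for all $j$.

\subsection{Test functions adapted to constant fields}
For $\Phi=(e,b)\in\R^6$ and the rescaled momentum $q=p/K$, we write
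\[
v_K(q)=\frac q{\sqrt{m^2/K^2+|q|^2}},\qquad X_K(\Phi,q)=\sigma(e+v_K(q)\times b).
\]

\begin{lem}\label{Test lemma}
There are $K_0\ge2am$ and a finite open cover of the compact set $\{|\Phi|\le1/\eta,\ |e\cdot b|\ge\eta\}$ with the following property. For each member $\mathcal V$ of the cover there are $\chi,\chi_0,\chi_1\in C_c^\infty(\R^3\setminus\{0\})$, where $\chi_0$ and $\chi_1$ are probability densities, such that
\[
\supp\chi_0\subset\{|q|<1/(2a)\},\qquad\supp\chi_1\subset\{|q|>2a\},
\]
and
\begin{equation}\label{Test inequality}
\|X_K(\Phi,\cdot)\cdot\nabla\chi-\chi_0+\chi_1\|_{L^1}\le\tfrac14\qquad\text{for all }\Phi\in\mathcal V,\ K\ge K_0 .
\end{equation}
\end{lem}

\begin{proof}
Fix $\Phi$ in the compact set. The vector field $X_\infty=\sigma(e+|q|^{-1}q\times b)$ is bounded, smooth and divergence-free away from the origin. Along its flow, the linear function $\sigma(e\cdot b)(q\cdot b)$ increases at the constant rate $(e\cdot b)^2$. So the flow exists for all positive times on the half-space where this function is positive, and it carries compact subsets to infinity.

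Choose $\chi_0$ supported in this half-space and in $\{|q|<1/(2a)\}$. Let $\chi^s$ be its push-forward at time $s$, and choose $S$ so large that $\chi_1=\chi^S$ is supported in $\{|q|>2a\}$. Then $\chi=\int_0^S\chi^s\,ds$ satisfies $X_\infty\cdot\nabla\chi=\chi_0-\chi_1$.

Since $v_K\to q/|q|$ uniformly on $\supp\chi$, inequality \eqref{Test inequality} holds for nearby $\Phi$ and large $K$. We conclude by compactness.
\end{proof}

\subsection{The momentum balance of fast particles}
Take $\omega\in C_c^\infty(O';[0,1])$ equal to $1$ near $\overline O$. For $K\ge K_0$ choose a smooth $\beta_K\colon\R\to[0,1]$ that vanishes on $(-\infty,G(2K)]$ and equals $1$ on $[G(K),\infty)$. We put
\[
g(z,q)=\omega(z)\beta_K(f_j(z,Kq)),\qquad\ell=K\eps_j .
\]
Since $f_j$ is renormalized,
\begin{equation}\label{Rescaled Vlasov}
\ell(\partial_t+v_K\cdot\nabla_x)g+\dive_q\big(X_K(F_j,q)g\big)=r,\qquad|r|\le C\ell\,1_{O'} .
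\end{equation}
For a member $\mathcal V$ of the cover, we define $M\colon\R^4\to\R^6$ by
\[
M(z)\cdot\Phi=\int g(z,q)\,X_K(\Phi,q)\cdot\nabla\chi(q)\,dq\qquad(\Phi\in\R^6).
\]
It is bounded uniformly in $j$ and $K$ and is supported in $O'$.

\begin{lem}\label{Upper lemma}
Let $L\ge2$ and $\ell\le1/L$. Then
\[
\|M_{L\ell}\cdot(F_j)_{L^2\ell}\|_1\le CL^{-1/5}+C\|(F_j)_{\ell/L}-(F_j)_{L^2\ell}\|_2,
\]
where $C$ may depend on $\eta$ but not on $j$, $K$ or $L$.
\end{lem}

\begin{proof}
We write $F$ for $F_j$. Testing \eqref{Rescaled Vlasov} with $\chi$ gives
\[
M\cdot F=\ell\dive_z\int(1,v_K)g\chi\,dq-\int r\chi\,dq,
\]
and so $\|(M\cdot F)_{L\ell}\|_1\le C/L$.

The components of $M$ are averages of $g$ against the components of $\nabla\chi$ and $\nabla\chi\times v_K$. These functions are bounded in $C^1$ uniformly in $K$. Lemma \ref{Averaging lemma} with $\mu=m/K$ therefore gives
\[
\|(M\cdot F)_{\ell/L}-M\cdot F_{\ell/L}\|_1\le\|F\|_2\sup_{|y|\le\ell/L}\|M(\cdot+y)-M\|_2\le CL^{-1/5}.
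\]
Mollifications commute and are contractions on $L^1$. The two bounds thus imply $\|(M\cdot F_{\ell/L})_{L\ell}\|_1\le CL^{-1/5}$.

Replacing $F_{\ell/L}$ by $F_{L^2\ell}$ in this expression costs at most $\|M\|_2\|F_{\ell/L}-F_{L^2\ell}\|_2$. Finally,
\[
\|(M\cdot F_{L^2\ell})_{L\ell}-M_{L\ell}\cdot F_{L^2\ell}\|_1\le L\ell\,\|M\|_2\|\nabla F_{L^2\ell}\|_2\le C/L .\qedhere
\]
\end{proof}

The tail condition gives a bound in the opposite direction.

\begin{lem}\label{Lower lemma}
For fixed $K\ge K_0$ there are $d_j\ge0$ with $\|d_j\|_1\to0$ such that
\[
M\cdot\Phi\ge\tfrac34-2\cdot1_{\{a_j>a\}}-d_j\qquad\text{a.e. on }\{\omega=1\},\text{ for all }\Phi\in\mathcal V .
\]
\end{lem}

\begin{proof}
Let
\[
d_j=1_{O'}\int\big|\beta_K(f_j)-\beta_K(\tilde f_j)\big|(z,Kq)\,(\chi_0+\chi_1)\,dq .
\]
It tends to zero in $L^1$ because $\beta_K$ is bounded and Lipschitz.

By \eqref{Test inequality}, $M\cdot\Phi\ge\int g(\chi_0-\chi_1)\,dq-\frac14\ge-\frac54$. This settles the case $a_j(z)>a$, so suppose that $a_j(z)\le a$.

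On $\supp\chi_0$ we have $\gamma(Kq)\le m+K/(2a)\le K/a$. Hence $\tilde f_j\ge G(K)$ by \eqref{Tails}, and $\beta_K(\tilde f_j)=1$. On $\supp\chi_1$ we have $\gamma(Kq)\ge2aK$. Hence $\tilde f_j\le G(2K)$, and $\beta_K(\tilde f_j)=0$. It follows that $\int g(\chi_0-\chi_1)\,dq\ge1-d_j$.
\end{proof}

\subsection{The choice of scale}
We now prove Proposition \ref{Scale proposition}. Fix an integer $L\ge2$. The numbers $r_k=K_0L^{3k-1}\eps_j$ increase with $k$. The Fourier transform of the mollifier has uniformly bounded variation along rays, so Plancherel's theorem gives
\[
\sum_{k=0}^{L-1}\|(F_j)_{r_k}-(F_j)_{r_{k+1}}\|_2^2\le C\|F_j\|_2^2 .
\]
For each $j$ choose $k<L$ for which the summand is at most $C/L$, and let $K=K_0L^{3k}$. Then $r_k=\ell/L$ and $r_{k+1}=L^2\ell$. We put $s_j=L^2\ell$.

As $K$ ranges over a finite set independent of $j$, we have $s_j\to0$ and $\|d_j\|_1\to0$. For large $j$, Lemma \ref{Upper lemma} yields
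\begin{equation}\label{Small product}
\|M_{L\ell}\cdot(F_j)_{s_j}\|_1\le CL^{-1/5}.
\end{equation}

The set $Z_j=\{z\in O\colon(1_{\{a_j>a\}})_{L\ell}>1/8\}$ has measure at most $8\eta$ and does not depend on $\mathcal V$. Mollify the inequality of Lemma \ref{Lower lemma}. For large $j$, at every $z\in O\setminus Z_j$ with $(F_j)_{s_j}(z)\in\mathcal V$, we obtain
\[
M_{L\ell}(z)\cdot(F_j)_{s_j}(z)+(d_j)_{L\ell}(z)\ge\tfrac12 .
\]
By \eqref{Small product}, the set of these $z$ has measure at most $CL^{-1/5}+o(1)$.

We sum over the finitely many $\mathcal V$ and add the set $\{|(F_j)_{s_j}|>1/\eta\}$, whose measure is at most $\eta^2\|F_j\|_2^2$. This gives
\[
\limsup_{j\to\infty}\big|\{z\in O\colon|(E_j)_{s_j}\cdot(B_j)_{s_j}|\ge\eta\}\big|\le8\eta+\eta^2\sup_j\|F_j\|_2^2+CL^{-1/5}.
\]
Choosing $L$ with $CL^{-1/5}\le\eta$ completes the proof. \qed

\begin{rem}
The proof uses only \eqref{Faraday}, the $L^2$ bound on the fields and one Vlasov equation. It also applies to $C^1$ solutions with a collision term $Q_j$ on the right-hand side of \eqref{Vlasov}, provided that $\eps_jQ_j\to0$ in $L^2_{loc}$. The only change is an additional term in $r$, which tends to zero in $L^2_{loc}$ for each fixed $K$.
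\end{rem}

\appendix

\section{The existence of weak solutions with finite speed of propagation}

We prove Proposition \ref{Existence}. Existence follows the scheme of DiPerna and Lions \cite{DL}, in the form presented by Rein \cite{Rein}. The propagation property comes from a relative energy estimate for the approximations.

\subsection{The approximate system}
Here the subscript $\delta$ denotes convolution in $x$ with an even, non-negative mollifier of radius $\delta$. We replace $F$ by $F_\delta$ in \eqref{Vlasov} and $J$ by $J_\delta$ in Amp\`ere's law. We keep the initial data and omit Gauss's law.

The norm $\|J\|_{L^1}$ is bounded by the conserved number of particles. Hence the force is bounded in every $C^k$ on $[0,T]$, and Picard iteration gives a smooth solution on $[0,T]$. This solution conserves the energy and $\|f_\pm\|_\infty$. These two bounds also control $J$ in $L^\infty(0,T;L^{4/3})$, uniformly in $\delta$.

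Let $\delta\to0$ along a weakly convergent subsequence. After localization in $(t,x)$, Lemma \ref{Averaging lemma} shows that the averages $\int f_\pm\chi\,dp$ converge strongly in $L^2$ for $\chi\in C_c^\infty(\R^3)$. This allows passage to the limit in the force term.

The energy bound controls large momenta, so $n_\pm$ and $J$ pass to the limit as well. Gauss's law follows from the initial constraint and conservation of charge. The energy inequality follows from lower semicontinuity. The limit is therefore a weak solution.

\subsection{The domain of dependence}
Lift the approximate solution to $\R^3$, and let $(\bar f_\pm,\bar F)$ be the stationary solution. Let $\omega=\vartheta(|x-x_0|+t)$, where $\vartheta$ is smooth, non-increasing, positive on $[0,r)$ and zero on $[r,\infty)$. Then $\partial_t\omega+|\nabla\omega|\le0$. Norms below are taken over a bounded neighbourhood of the ball. Constants may depend on $\eps$ and $T$ but not on $\delta$.

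Choose $R$ with $\gamma_\pm\le R$ on $\supp\bar f_\pm$. Choose a smooth convex $\Lambda$ with $\Lambda=0$ on $(-\infty,R]$ and $\Lambda'=1$ on $[R+1,\infty)$. Put $\kappa=\eps^{-1}\|\bar E\|_\infty$, $g_\pm=f_\pm-\bar f_\pm$ and $D=E-\bar E$, and define
\[
e=\frac12|F-\bar F|^2+\sum_\pm\int\Big(\frac12g_\pm^2+\Lambda(\gamma_\pm-\kappa t)f_\pm\Big)dp .
\]
Then $\int\omega e\,dx=0$ at $t=0$. We also set
\[
N^h=\sum_\pm\int\Lambda'(\gamma_\pm-\kappa t)f_\pm\,dp,\qquad J^h=\sum_\pm\pm\int\Lambda'(\gamma_\pm-\kappa t)v_\pm f_\pm\,dp .
\]
The function $1-\Lambda'(\gamma_\pm-\kappa t)$ has bounded support in $p$ and equals $1$ on $\supp\bar f_\pm$. Therefore
\begin{equation}\label{Currents}
|J^h|\le N^h,\qquad|J-J^h-\bar J|\le C\sqrt e .
\end{equation}

The flux associated with $e$ is at most $e$ in absolute value. The equations thus give
\begin{equation}\label{Relative energy}
\frac d{dt}\int\omega e\le\int\omega\Big(\frac{E_\delta\cdot J^h-D\cdot(J_\delta-\bar J)}{\eps}-\kappa N^h+C|F_\delta-\bar F|\sqrt e\Big).
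\end{equation}
Since $\omega$ is Lipschitz, Young's convolution inequality yields
\[
\|(\omega D)_\delta-\omega D_\delta\|_4\le C\delta\,\||D|_\delta\|_4\le C\delta^{1/4}.
\]
Using the $L^{4/3}$ bound on $J$ and the smoothness of $\bar J$, we obtain
\[
\int\omega D\cdot(J_\delta-\bar J)=\int\omega D_\delta\cdot(J-\bar J)+O(\delta^{1/4}).
\]
By \eqref{Currents},
\[
E_\delta\cdot J^h-D_\delta\cdot(J-\bar J)=\bar E_\delta\cdot J^h-D_\delta\cdot(J-J^h-\bar J)\le\eps\kappa N^h+C|D_\delta|\sqrt e .
\]
Jensen's inequality gives $\int\omega(|D_\delta|^2+|F_\delta-\bar F|^2)\le C\int\omega e+C\delta$. Inserting these estimates into \eqref{Relative energy}, we find
\[
\frac d{dt}\int\omega e\le C\int\omega e+C\delta^{1/4}.
\]
By Gronwall's lemma, $\int\omega e\to0$ uniformly on $[0,T]$. Hence the weak solution equals $(\bar f_\pm,\bar F)$ where $\omega>0$. For a classical solution the same computation applies without mollification. \qed

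\begin{thebibliography}{99}

\bibitem{BZ} J. M. Ball and K.-W. Zhang, \emph{Lower semicontinuity of multiple integrals and the biting lemma}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{114} (1990), 367--379.

\bibitem{BBV} R. Beekie, T. Buckmaster and V. Vicol, \emph{Weak solutions of ideal MHD which do not conserve magnetic helicity}, Ann. PDE \textbf{6} (2020).

\bibitem{Ber} M. A. Berger, \emph{Rigorous new limits on magnetic helicity dissipation in the solar corona}, Geophys. Astrophys. Fluid Dyn. \textbf{30} (1984), 79--104.

\bibitem{BGK} I. B. Bernstein, J. M. Greene and M. D. Kruskal, \emph{Exact nonlinear plasma oscillations}, Phys. Rev. \textbf{108} (1957), 546--550.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Global weak solutions of Vlasov--Maxwell systems}, Comm. Pure Appl. Math. \textbf{42} (1989), 729--757.

\bibitem{DS} E. Dumas and F. Sueur, \emph{On the weak solutions to the Maxwell--Landau--Lifshitz equations and to the Hall--Magneto--Hydrodynamic equations}, Comm. Math. Phys. \textbf{330} (2014), 1179--1225.

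\bibitem{FL} D. Faraco and S. Lindberg, \emph{Proof of Taylor's conjecture on magnetic helicity conservation}, Comm. Math. Phys. \textbf{373} (2020), 707--738.

\bibitem{FLS} D. Faraco, S. Lindberg and L. Sz\'ekelyhidi, Jr., \emph{Magnetic helicity, weak solutions and relaxation of ideal MHD}, Comm. Pure Appl. Math. \textbf{77} (2024).

\bibitem{FMP} I. Fonseca, S. M\"uller and P. Pedregal, \emph{Analysis of concentration and oscillation effects generated by gradients}, SIAM J. Math. Anal. \textbf{29} (1998), 736--756.

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. \textbf{76} (1988), 110--125.

\bibitem{Har} E. G. Harris, \emph{On a plasma sheath separating regions of oppositely directed magnetic field}, Nuovo Cimento \textbf{23} (1962), 115--121.

\bibitem{IL} T. Iwaniec and A. Lutoborski, \emph{Integral estimates for null Lagrangians}, Arch. Rational Mech. Anal. \textbf{125} (1993), 25--79.

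\bibitem{KLN} K. Kang, J. Lee and D. D. Nguyen, \emph{Well-posedness, magnetic helicity conservation, inviscid limit and asymptotic stability for the generalized Navier--Stokes--Maxwell equations with the Hall effect}, arXiv:2409.07802.

\bibitem{Li} D. Li, \emph{Kinetic route to helicity-constrained decay}, arXiv:2602.17514.

\bibitem{MSK} H. E. Mynick, W. M. Sharp and A. N. Kaufman, \emph{Realistic Vlasov slab equilibria with magnetic shear}, Phys. Fluids \textbf{22} (1979).

\bibitem{Nal} K. Nalewajko, \emph{Three-dimensional kinetic simulations of relativistic magnetostatic equilibria}, arXiv:1809.07773.

\bibitem{NZYEB} K. Nalewajko, J. Zrake, Y. Yuan, W. E. East and R. D. Blandford, \emph{Kinetic simulations of the lowest-order unstable mode of relativistic magnetostatic equilibria}, arXiv:1603.04850.

\bibitem{Rein} G. Rein, \emph{Global weak solutions to the relativistic Vlasov--Maxwell system revisited}, Commun. Math. Sci. \textbf{2} (2004), 145--158.

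\bibitem{Suz} A. Suzuki, \emph{A novel method to construct stationary solutions of the Vlasov--Maxwell system: the relativistic case}, arXiv:0806.0898.

\bibitem{Tay} J. B. Taylor, \emph{Relaxation of toroidal plasma and generation of reverse magnetic fields}, Phys. Rev. Lett. \textbf{33} (1974), 1139--1141.

\end{thebibliography}

\end{document}
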